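\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Local deficiency and concentration robustness\\in chemical reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tonello and Johnston derived robust ratios, and hence absolute concentration robustness (ACR), from network translations that have deficiency zero or one and are proper or resolvable. We replace these hypotheses by a local condition which applies in every translation and gives the robust values for all rate constants. For weakly reversible translations of any deficiency, the condition is necessary and sufficient for robustness that is independent of the kinetic orders. All ratios obtainable from it lie in one canonical space of generically robust ratios, which we compute in polynomial time without constructing a translation. For every network admitting a regular positive steady state, we also give a necessary and sufficient condition for ACR whose value is a product of powers of polynomials in the rate constants. It has a randomized test whose cost is polynomial in the size of the network and the degree of the formula. Finally, we show that deciding ACR in general, and deciding resolvability, are coNP-hard.
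\end{abstract}

\tableofcontents

\section{Introduction}

The concentrations in a biochemical network are commonly described by polynomial differential equations with mass action rates. The rate constants are rarely known, so one would like to read properties of the steady states from the network alone.

One such property is \emph{absolute concentration robustness} (ACR): the concentration of a species is the same at all positive steady states. \citet{SF} obtained it from robust ratios of complexes in networks of deficiency one. \citet{TJ} extended their criterion by \emph{network translation} \citep{J14}, which shifts both sides of a reaction by a common vector, and expressed robust values through tree constants. Their results need a translation of deficiency zero or one. If two source complexes are shifted to the same vertex, their main theorem also needs the translation to be \emph{resolvable}.

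In this paper we remove both requirements and prove converses. For an illustration, consider the network
\begin{equation}\label{eq:intro}
\begin{aligned}
B&\xrightarrow{1}A, & A+B&\xrightarrow{3}2B, & B+C&\xrightarrow{5}2B,\\
B&\xrightarrow{2}C, & A+B&\xrightarrow{4}2C, & B+C&\xrightarrow{6}2A,\\
A+D&\xrightarrow{7}A+E,\quad & C+D&\xrightarrow{8}C+E,\quad & D+E&\xrightarrow{9}2D.
\end{aligned}
\end{equation}
Every translation of \eqref{eq:intro} has deficiency at least two. Nevertheless, a count of dimensions groups the first six reactions into one block, which gives ACR in $A$ and $C$. The sources $A+D$ and $C+D$ can then be treated as one, and a second count gives ACR in $E$ (Example~\ref{ex:intro}).

Our first result (Theorem~\ref{thm:local}) replaces the deficiency of a translation by the \emph{local deficiency} of a set of reactions. It contains the robustness criteria and the formulas of \citet{TJ}. The second (Theorem~\ref{thm:canonical}) collects everything that this criterion can give, over all translations, in a space that is computable in polynomial time. Some networks have ACR although no two source complexes have a robust ratio (Example~\ref{ex:plucker}). The third result (Theorem~\ref{thm:closed}) reaches these too: it characterizes ACR with a value in closed form, whatever the mechanism.

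The closest earlier work is of three kinds. Within translation theory, \citet{JMP} parametrize the steady states of improper translations without resolvability, but they require effective deficiency zero. Translations are constructed by search or from elementary modes \citep{JB,HHKK,VRH}. Outside that theory, \citet{Karp} find invariants by linear elimination with symbolic rate constants. Their two-term invariants correspond generically to the first stage of our construction. Comparing two steady states through flux ratios, and feeding known ratios back into the computation, are ideas of \citet{NGN}; see also \citet{LKN}. What we add to these methods is an exact combinatorial characterization, control of the rate constants for which it is valid, and a deterministic polynomial-time algorithm. The combinatorial tool is a theorem of \citet{Lov}.

On the algebraic side, \citet{FHP} characterize generic \emph{local} ACR, where finitely many values are allowed, by a rank condition. \citet{CK} give a matroid criterion for the same property. To obtain the values, both use a polynomial in an elimination ideal. \citet{GP} ask how ACR can be decided quickly and give procedures from computational algebra. Theorem~\ref{thm:closed} passes from local ACR to a single value without elimination, and Theorem~\ref{thm:hard} shows that the unrestricted problem has no polynomial-time solution unless $\mathrm{P}=\mathrm{NP}$.

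Section~\ref{sec:background} fixes notation and recalls the results of \citet{TJ}. Section~\ref{sec:main} states the main theorems. Section~\ref{sec:comp} contains the algorithms, the hardness results and examples, and Section~\ref{sec:conclusion} lists open questions. The longer proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Mass action systems}

A network $\N$ has $n$ species and a set of reactions $\mathcal R=\{1,\dots,m\}$. Reaction $r$ is $y_r\to y_r+\gamma_r$, with \emph{source} $y_r\in\mathbb Z^n_{\ge0}$ and \emph{reaction vector} $\gamma_r$. Let $Y$ and $\Gamma$ be the $n\times m$ matrices with these columns, let $S=\operatorname{im}\Gamma$, and let $s=\dim S$. Rate constants $k\in\RR^m_{>0}$ define the mass action system $\M$,
\begin{equation}\label{eq:ode}
\frac{dx}{dt}=\sum_{r}k_rx^{y_r}\gamma_r=\Gamma(k\circ x^Y),
\end{equation}
where $\circ$ is the entrywise product and $x^Y=(x^{y_r})_r$. Replacing the $y_r$ by other real vectors, called \emph{kinetic complexes}, while keeping $\Gamma$ gives a generalized mass action system \citep{MR}. Theorems~\ref{thm:local} and~\ref{thm:canonical} hold for such systems, with the same proofs.

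Put $L=\ker\Gamma$ and $L_+=L\cap\RR^m_{>0}$. The \emph{flux} of a positive steady state $x$ is $v=k\circ x^Y\in L_+$. We assume throughout that $L_+\ne\emptyset$, since otherwise there are no positive steady states. Each pair $(v,x)\in L_+\times\RR^n_{>0}$ occurs for exactly one $k$, namely $k=v\circ x^{-Y}$. If $x$ has flux $v$, then
\begin{equation}\label{eq:compare}
x\circ e^\xi\text{ is a steady state}\iff v\circ z\in L,\quad\text{where }z_r=e^{y_r\cdot\xi}.
\end{equation}

The Jacobian of \eqref{eq:ode} with respect to $\log x$ is $J_v=\Gamma\diag(v)Y^T$. We call the steady state \emph{regular} if $J_v$ has rank $s$. This is weaker than nondegeneracy within a compatibility class. The regular steady states are the regular points of the map $(v,x)\mapsto k$. By Sard's theorem, for almost all $k$ every positive steady state is regular.

\subsection{Absolute concentration robustness}

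If $\M$ has a positive steady state, its \emph{robustness space} is the linear space
\[
R(k)=\{u\in\RR^n : x^u\text{ is the same at all positive steady states}\}.
\]
Complexes $y,y'$ have a \emph{robust ratio} if $y-y'\in R(k)$. A species has ACR if its unit vector lies in $R(k)$.

\subsection{Translated chemical reaction networks}

A \emph{translation} $\tN$ of $\N$ is a directed graph with edge set $\mathcal R$, whose vertices $i$ carry vectors $\tilde y_i\in\RR^n$. We require that $\tilde y_{i'}-\tilde y_i=\gamma_r$ for each edge $r:i\to i'$, and that reactions with the same source have the same tail. Parallel edges are allowed. The network is a translation of itself. A translation is \emph{proper} if reactions with the same tail have the same source.

The \emph{linkage classes} are the connected components. A strongly connected component is \emph{terminal} if no edge leaves it, and its vertices are then called terminal. The translation is \emph{weakly reversible} if its linkage classes are strongly connected. If it has $c$ vertices and $l$ linkage classes, its \emph{deficiency} is $c-l-s$.

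Given positive edge weights on a weakly reversible translation, the \emph{tree constant} $\tilde K_i$ is the sum of the products of the weights over all spanning trees of the linkage class directed towards $i$. By the matrix-tree theorem, multiplying each edge weight by the tree constant of its tail gives a flow that is balanced at every vertex. This property determines the $\tilde K_i$ up to one factor per linkage class.

For each tail $i$, choose the source $h_i$ of one reaction leaving $i$. Call a reaction with tail $i$ \emph{starred} if its source differs from $h_i$. The \emph{translated system} replaces the rate of each starred reaction by $k_r^*x^{h_i}$. An improper translation is \emph{resolvable} if, for some $k^*$, the translated system has the same positive steady states as $\M$. In the next statement the tree constants are those of the translated system, with this $k^*$ in part 1.

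\begin{theorem}[{\citealp[Theorems 2 and 3]{TJ}}]\label{thm:TJ}
Suppose that $\M$ has a positive steady state.
\begin{enumerate}
\item Let $\tN$ be proper or resolvable, weakly reversible and of deficiency zero. If $i,i'$ lie in one linkage class, then $x^{h_i}/x^{h_{i'}}=\tilde K_i/\tilde K_{i'}$ at all positive steady states.
\item Let $\tN$ be proper or resolvable and of deficiency one. If $i,i'$ are nonterminal, then $h_i$ and $h_{i'}$ have a robust ratio.
\item Let $\tN$ be weakly reversible and of deficiency zero, and let the numbers $\alpha_i$ sum to zero on each linkage class. If $\prod_i\tilde K_i^{\alpha_i}$ does not depend on $k^*$, then it equals $\prod_ix^{\alpha_ih_i}$ at all positive steady states.
\end{enumerate}
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{Local deficiency}

Fix a translation $\tN$. Let $T\subseteq S$ be spanned by the differences $\tilde y_i-\tilde y_{i'}$, where $i$ and $i'$ lie in different terminal components of the same linkage class. Thus $T=0$ if each linkage class has one terminal component, and in particular if $\tN$ is weakly reversible.

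\begin{definition}
Let $F\subseteq\mathcal R$ be nonempty, and let $c_F$ be the number of distinct tails of reactions in $F$. Put
\[
U_F=S\big/\big(T+\spn\{\gamma_r:r\notin F\}\big),
\]
with projection $\pi:S\to U_F$. The \emph{local deficiency} of $F$ is
\[
\delta(F)=c_F-1-\dim U_F .
\]
The set $F$ is \emph{proper modulo} a subspace $W\subseteq\RR^n$ if $y_r-y_{r'}\in W$ whenever $r,r'\in F$ have the same tail. It is \emph{proper} if this holds with $W=0$.
\end{definition}

The count is similar in spirit to the index of \citet{OM}, which counts species where we count vertices. For $T=0$, the spanning statement in the following lemma is due to \citet{FH}.

\begin{lemma}\label{lem:span}
Let $v\in L_+$, and let $b_i$ be the sum of $v_r\gamma_r$ over all reactions with tail $i$. As $i$ runs over the tails of $F$, the vectors $\pi b_i$ span $U_F$ and sum to zero. Hence $\delta(F)\ge0$. If $\delta(F)=0$, every linear relation among these vectors has equal coefficients.
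\end{lemma}

\begin{proof}
Let $\lambda\in\RR^n$ be orthogonal to $T$ and to all $b_i$, and put $\varphi(i)=\lambda\cdot\tilde y_i$. At each tail, $\varphi$ is a positively weighted average of its values at the heads of the outgoing edges. Consider a set of vertices that no edge leaves. If $\varphi$ attains its maximum or minimum over this set at $i$, it has the same value at every vertex reachable from $i$.

It follows that $\varphi$ is constant on each terminal component, and that its extreme values on a linkage class are attained on terminal components. Since $\lambda\perp T$, these values agree. So $\varphi$ is constant on linkage classes and $\lambda\perp S$. Therefore $T$ and the $b_i$ span $S$. Finally, $\sum_ib_i=\Gamma v=0$, and $\pi b_i=0$ unless $i$ is a tail of $F$.
\end{proof}

Suppose that $\delta(F)=0$ and that $F$ is proper modulo some $W\subseteq R(k)$. Number the tails of $F$ from $1$ to $c_F$, and let $h_i$ be the source of one reaction of $F$ with tail $i$. For $r\in F$ with tail $i$, the number $\kappa_r=k_rx^{y_r-h_i}$ is the same at all positive steady states. If $W=0$, it is $k_r$. In a basis of $U_F$, define
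\begin{equation}\label{eq:K}
a_i=\sum_{r\in F\text{ with tail }i}\kappa_r\,\pi\gamma_r,\qquad
K_i=(-1)^i\det(a_1,\dots,a_{i-1},a_{i+1},\dots,a_{c_F}).
\end{equation}
The following result is proved in Appendix~\ref{app:local}.

\begin{theorem}\label{thm:local}
Let $\tN$ be any translation of $\N$, of any deficiency.
\begin{enumerate}
\item Suppose that $\M$ has a positive steady state, that $F$ is proper modulo some $W\subseteq R(k)$, and that $\delta(F)=0$. Then any two sources of reactions in $F$ have a robust ratio. The $K_i$ are nonzero, and at all positive steady states
\[
\frac{x^{h_i}}{x^{h_{i'}}}=\frac{K_i}{K_{i'}} .
\]
\item If in addition $\tN$ is weakly reversible, this ratio equals $\tilde K_i/\tilde K_{i'}$. Here the tree constants are formed with weights $\kappa_r$ on $F$ and arbitrary positive weights elsewhere.
\item Conversely, suppose that $T=0$ and that no proper set of local deficiency zero contains both $r$ and $r'$. Then there are kinetic complexes, one for each source, and rate constants for which the kinetic complexes of $r$ and $r'$ have no robust ratio. If the distinct sources of $\N$ are affinely independent, the sources themselves can serve as these kinetic complexes.
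\end{enumerate}
\end{theorem}

For $W=0$, part 1 holds for all kinetic complexes and all rate constants. So when $T=0$, parts 1 and 3 together characterize the ratios that are robust in this sense. Nothing is assumed about the reactions outside $F$, which is why resolvability plays no role. All three parts of Theorem~\ref{thm:TJ} are recovered at the end of Appendix~\ref{app:local}.

\subsection{The canonical robustness space}

We now dispense with the choice of a translation. For $F\subseteq\mathcal R$, let $w_F$ be the restriction of a vector $w\in\RR^m$ to $F$, and let $L_F=\{w_F:w\in L\}$. Then
\begin{equation}\label{eq:rho}
\dim L_F=|F|-s+\dim\spn\{\gamma_r:r\notin F\}.
\end{equation}
For a partition $P$ of $\mathcal R$ and $v\in L_+$, put
\[
\omega(P)=\sum_{F\in P}(\dim L_F-1),
\]
\[
Z_v(P)=\{z\in\RR^m: z\text{ is constant on each block of }P,\ v\circ z\in L\}.
\]
The space $Z_v(P)$ contains the all-ones vector $\one$. It can be identified with the kernel of the matrix whose columns are $\sum_{r\in F}v_r\gamma_r$, $F\in P$.

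We call $v$ \emph{generic} if, for every $P$, the dimension of $Z_v(P)$ takes its minimum over $L_+$. The other fluxes form a proper algebraic subset of $L_+$. Hence the rate constants with a steady state of generic flux are dense among those with a positive steady state.

The dimension formula in the next lemma is a form of the theorem of \citet{Lov} on generic hyperplane sections and Dilworth truncation; see also \citet{RW}. We give a direct proof, which also identifies the coarsest minimizer.

\begin{lemma}\label{lem:partition}
Let $Q$ be a partition of $\mathcal R$. Among the coarsenings of $Q$ that minimize $\omega$, there is one, denoted $\overline Q$, which all the others refine. For generic $v$,
\[
Z_v(Q)=Z_v(\overline Q),\qquad \dim Z_v(Q)=\dim L-\omega(\overline Q).
\]
Moreover, $r$ and $r'$ lie in the same block of $\overline Q$ if and only if $z_r=z_{r'}$ for all $z\in Z_v(Q)$.
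\end{lemma}

\begin{proof}
Let $v$ be generic. The equality $z_r=z_{r'}$ holds on $Z_v(Q)$ exactly when merging the blocks of $r$ and $r'$ preserves the dimension. This does not depend on the generic $v$. These equalities therefore define a coarsening $P^*$ of $Q$ with $Z_v(P^*)=Z_v(Q)$ for all generic $v$.

For any $P$, the map $z\mapsto v\circ z$ identifies $Z_v(P)$ with the kernel of
\[
L\longrightarrow\bigoplus_{F\in P}L_F/\RR v_F ,
\]
whose target has dimension $\omega(P)$. So every coarsening $P$ of $Q$ satisfies
\begin{equation}\label{eq:chain}
\dim Z_v(Q)\ge\dim Z_v(P)\ge\dim L-\omega(P).
\end{equation}

We claim that this map is onto for $P=P^*$. The annihilator $\mathcal A$ of its image consists of the tuples of linear forms $a_F$ on $L_F$ such that $a_F(v_F)=0$ for all $F$ and $\sum_Fa_F(w_F)=0$ for all $w\in L$. Take such a tuple, $z\in Z_v(P^*)$ and $w\in L$. For small $t$ the flux $v+tw$ is generic, so $Z_{v+tw}(P^*)$ has constant dimension. We can therefore choose $z(t)$ in this space continuously, with $z(0)=z$. Write $z_F(t)$ for its value on the block $F$. Applying the tuple to $(v+tw)\circ z(t)\in L$ gives
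\[
t\sum_Fz_F(t)\,a_F(w_F)=0 .
\]
Dividing by $t$ and letting $t\to0$ shows that $(z_Fa_F)_F\in\mathcal A$. By the definition of $P^*$, we can choose $z$ with distinct values on distinct blocks. Since $\mathcal A$ is stable under multiplication by polynomials in $z$, it contains the tuple with the single entry $a_F$ and zeros elsewhere. This forces $a_F=0$, and proves the claim.

Thus \eqref{eq:chain} is an equality for $P^*$, which minimizes $\omega$. For any other minimizer $P$, \eqref{eq:chain} gives $Z_v(P)=Z_v(Q)$, so $P$ refines $P^*$.
\end{proof}

\begin{definition}\label{def:canonical}
Put $R_0=0$. Given $R_j$, let $Q_j$ be the partition of the reactions by the class of their source modulo $R_j$, and put
\[
R_{j+1}=\spn\{y_r-y_{r'}: r,r'\text{ lie in the same block of }\overline{Q_j}\}.
\]
Each block of $\overline{Q_j}$ lies in a block of $Q_{j+1}$, so the $R_j$ increase and are constant from $j=n$ on. Their limit $R^*$ is the \emph{canonical robustness space} of $\N$.
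\end{definition}

A \emph{direct decomposition} is a partition $G_1,\dots,G_l$ of $\mathcal R$ such that $S$ is the direct sum of the spans of their reaction vectors. We allow $l=1$. Let $S_K$ be spanned by the differences of sources within each $G_\theta$, and let $q_\theta$ be the number of blocks of $Q_j$ that meet $G_\theta$. The \emph{kinetic deficiency modulo $R_j$} of the decomposition is
\[
\sum_\theta(q_\theta-1)-\dim\big((S_K+R_j)/R_j\big).
\]
The next result is proved in Appendix~\ref{app:canonical}.

\begin{theorem}\label{thm:canonical}
Let $\N$ be any network.
\begin{enumerate}
\item If $\M$ has at least one positive steady state that is regular or has generic flux, then $R^*\subseteq R(k)$. The robust values on $R_{j+1}$ are obtained from those on $R_j$ by solving one linear system.
\item If, in some translation, $F$ is proper modulo $R_j$ and $\delta(F)=0$, then the differences of the sources of $F$ lie in $R_{j+1}$. If some translation has $T=0$, then $R_1\subseteq R(k)$ for every $k$ with a positive steady state.
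\item Suppose that some direct decomposition has kinetic deficiency zero modulo some $R_j$. Then $R(k)=R_{j+1}=R^*$ whenever $\M$ has a positive steady state with generic flux.
\end{enumerate}
\end{theorem}

By part 2, any sequence of applications of Theorem~\ref{thm:local} that starts from $W=0$ stays inside $R^*$, even if the translation changes at each step. We make no such claim when resolvability is supplied as outside information. For $j=0$, the hypothesis of part 3 is the analogue of kinetic deficiency zero in \citet{JMP}. Here neither weak reversibility nor any stoichiometric deficiency is prescribed.

\subsection{Robust values in closed form}

The values in part 3 of Theorem~\ref{thm:TJ} are products of powers of polynomials in the rate constants. We now characterize all robust values of this shape.

\begin{definition}
Let $u\in\mathbb Z^n$. The monomial $x^u$ has a \emph{closed form of degree at most $d$} if there are nonzero real polynomials $p_1,\dots,p_q$ with $\sum_\ell\deg p_\ell\le d$, and real numbers $\alpha_\ell$, such that
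\[
x^u=\prod_\ell|p_\ell(k)|^{\alpha_\ell}
\]
whenever $\prod_\ell p_\ell(k)\ne0$ and $x$ is a positive steady state for $k$.
\end{definition}

Suppose that $\N$ has a regular positive steady state for some rate constants. Let $\Gamma_0$ consist of $s$ independent rows of $\Gamma$. Choose a set $I$ of $s$ species such that
\[
\Delta(v)=\det\big(\Gamma_0\diag(v)Y_I^T\big)
\]
does not vanish identically on $L$, where $Y_I$ consists of the rows of $Y$ indexed by $I$. Let $v\in L$ with $\Delta(v)\neq0$, and let $w\in\RR^m$. There is a unique power series $\xi(t)$, supported on $I$, with $\xi(0)=0$ and
\begin{equation}\label{eq:series}
\Gamma_0\big((v+tw)\circ e^{Y^T\xi(t)}\big)=0 .
\end{equation}
Define the \emph{sensitivities} $g_i=g_i(v,w)$ by $u\cdot\xi'(t)=\sum_{i\ge0}g_it^i$.

\begin{theorem}\label{thm:closed}
Suppose that $\N$ has a regular positive steady state for some rate constants. Then $x^u$ has a closed form of degree at most $d$ if and only if, for all $v\in L$ with $\Delta(v)\ne0$ and all $w\in\RR^m$,
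\begin{enumerate}
\item[(a)] $u$ lies in the row space of $J_v$; and
\item[(b)] $\det(g_{i+j})_{0\le i,j\le d}=0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:closed}. Condition (a) is the criterion of \citet{FHP} for generic local ACR. Condition (b) is modeled on Kronecker's test for the rationality of a power series. Both involve only one local branch of steady states, while the conclusion concerns all positive steady states.

\section{Computational approach}\label{sec:comp}

\subsection{Algorithms}

Neither of the following algorithms uses a translation or elementary modes.

\begin{theorem}\label{thm:algo}
\leavevmode
\begin{enumerate}
\item The partitions $\overline{Q_j}$ and the space $R^*$ can be computed from $\Gamma$ and $Y$ in deterministic polynomial time.
\item The conditions of Theorem~\ref{thm:closed} can be tested, with error probability at most $1/3$, by a number of arithmetic operations polynomial in $n$, $m$ and $d$.
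\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ be a submodular set function given by a value oracle. The minimum of $\sum_{X\in P}f(X)$ over the partitions $P$ of the ground set can be computed in polynomial time \citep[Chapter 48]{Sch}. Take the blocks of $Q$ as the ground set, and put $f(X)=\dim L_{\bigcup X}-1$. This is a rank function minus a constant, so it is submodular, and \eqref{eq:rho} evaluates it. We thus obtain $\omega(\overline Q)$.

By Lemma~\ref{lem:partition}, two blocks of $Q$ lie in the same block of $\overline Q$ exactly when merging them leaves the minimum unchanged. So $O(m^2)$ minimizations give $\overline Q$. Definition~\ref{def:canonical} needs at most $n$ rounds, and each $R_j$ is spanned by differences of columns of $Y$.

(2) Write $\xi(t)=\sum_{i\ge1}\xi^{(i)}t^i$. The coefficient of $t^i$ in \eqref{eq:series} is a linear system for $\xi^{(i)}$ with determinant $\Delta(v)$. Its right side is found by truncated power series arithmetic. It is a sum of terms of two kinds:
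\begin{itemize}
\item an entry of $v$ times at least two earlier coefficients, of total order $i$;
\item an entry of $w$ times earlier coefficients of total order $i-1$.
\end{itemize}
By induction, $\Delta^{2i-1}\xi^{(i)}$ is polynomial in $(v,w)$. Also $\xi^{(i)}$ is homogeneous of degree zero in $(v,w)$. Hence the determinant in (b), multiplied by $\Delta^{(d+1)(2d+1)}$, is a polynomial of degree at most $s(d+1)(2d+1)$. Condition (a) is the vanishing of minors of degree $s$.

A nonzero polynomial of degree $e$ vanishes with probability at most $e/\sigma$ when its variables are drawn uniformly from $\{1,\dots,\sigma\}$ \citep{Schw}. Use coordinates in a basis of $L$, and take $\sigma=10s(d+1)(2d+1)$. One random $v$ is used to find $I$, and a second random pair $(v,w)$ to test (a) and (b).
\end{proof}

\subsection{Hardness}

Theorem~\ref{thm:canonical} allows exceptional rate constants, and Theorem~\ref{thm:closed} restricts the form of the value. Without these qualifications the decision problems become hard. Stoichiometric coefficients are written in binary, as in Theorem~\ref{thm:algo}, and only rate constants with a positive steady state are considered. The proof is in Appendix~\ref{app:hard}.

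\begin{theorem}\label{thm:hard}
The following problems are coNP-hard.
\begin{enumerate}
\item Given a network with affinely independent sources and $R^*=\RR^n$, decide whether every species has ACR for all rate constants.
\item Given a network and a weakly reversible translation of deficiency zero, decide whether every species has ACR for almost all rate constants.
\item For the same input, decide whether the translation is resolvable for almost all rate constants.
\end{enumerate}
In parts 2 and 3, ``almost all'' may be replaced by ``all''.
\end{theorem}

\subsection{Examples}

\begin{example}\label{ex:intro}
Consider \eqref{eq:intro}, and record the vectors of its first six reactions by their $A$ and $C$ coordinates. In any translation, reactions 3 and 4 occupy a shifted copy of $\{(0,0),(-1,0),(-1,2)\}$. Reactions 5 and 6 occupy a shifted copy of $\{(0,0),(0,-1),(2,-1)\}$. These sets have no nonzero difference in common, so the copies share at most one vertex. The four reactions therefore form a forest and span a plane, which gives deficiency two. Adding reactions cannot lower the deficiency, so Theorem~\ref{thm:TJ} never applies.

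We have $Q_0=12|34|56|7|8|9$ and $\omega(Q_0)=3$. Since $\dim L_{\{1,\dots,6\}}=4$, merging the first three blocks costs nothing, while any further merger increases $\omega$. Thus $\overline{Q_0}=123456|7|8|9$ and $R_1=\spn\{e_A,e_C\}$. Reactions 7 and 8 now lie in one block of $Q_1$. Since $\dim L_{\{7,8\}}=\dim L_{\{7,8,9\}}=2$, we get $\overline{Q_1}=123456|789$ and $R^*=\spn\{e_A,e_C,e_E\}$.

With $\Theta=(k_3+k_4)(k_5+k_6)-4k_4k_6$, the two linear systems give
\[
x_A=\frac{k_1(k_5+k_6)+2k_2k_6}{\Theta},\quad
x_C=\frac{k_2(k_3+k_4)+2k_1k_4}{\Theta},\quad
x_E=\frac{k_7x_A+k_8x_C}{k_9}.
\]
Positive steady states exist exactly when $\Theta>0$, and all of them are regular.
\end{example}

\begin{example}
The following network of deficiency two is due to Joshi and Nguyen. \citet{GP} note that the criteria of \citet{SF} and \citet{TJ} cannot be used for it, and treat it by saturating an ideal.
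\[
\begin{aligned}
&S_1+E\xrightleftharpoons[2]{1}C_1\xrightarrow{3}S_2+E\xrightleftharpoons[5]{4}C_2\xrightarrow{6}S_3+E,\\
&S_2+C_1\xrightleftharpoons[8]{7}C_3\xrightarrow{9}S_3+C_1\xrightleftharpoons[11]{10}C_4\xrightarrow{12}S_1+C_1 .
\end{aligned}
\]
Take the network as its own translation, so that $T=0$, and let $F=\{3,10,11,12\}$, so that $c_F=3$. The linear forms $x_{C_4}$ and $x_{S_1}+x_{C_1}+x_{C_3}+x_{C_4}$ are independent on $S$ and vanish on the reaction vectors outside $F$. So $\dim U_F\ge2$, and $\delta(F)=0$ by Lemma~\ref{lem:span}. Theorem~\ref{thm:local}, applied to $C_1$ and $S_3+C_1$, recovers the known value $x_{S_3}=k_3(k_{11}+k_{12})/(k_{10}k_{12})$.
\end{example}

\begin{example}\label{ex:plucker}
Consider the network
\[
\begin{aligned}
A+D&\xrightarrow{1}B+D,\quad & B&\xrightarrow{2}C, & C&\xrightarrow{3}A,\\
B+C&\xrightarrow{4}B+D, & C+D&\xrightarrow{5}A+C,\quad & B+D&\xrightarrow{6}2B .
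\end{aligned}
\]
Its fluxes satisfy $v_1=v_3+v_5$, $v_4=v_5+v_6$ and $v_2=v_3+v_5+v_6$. These imply the three-term Pl\"ucker relation $v_1v_4=v_3v_6+v_2v_5$. Cancelling $x_Bx_Cx_D$ gives
\[
x_A=\frac{k_3k_6+k_2k_5}{k_1k_4}.
\]
The positive steady states are given by this value and
\[
x_B=\frac{k_1x_Ax_D}{k_2-k_6x_D},\qquad x_C=\frac{k_1x_Ax_D}{k_3+k_5x_D},\qquad 0<x_D<k_2/k_6 .
\]
Hence $R(k)=\spn\{e_A\}$ for every $k$. No two sources differ by a multiple of $A$, so no two have a robust ratio, and $R^*=0$. Every method that proceeds through robust ratios of sources therefore misses this ACR. The test of Theorem~\ref{thm:closed} detects it with $d=4$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Robust ratios can be read from translations of any deficiency, without resolvability, by a local count of dimensions. The ratios found in this way lie in a canonical space that is computable in polynomial time. Generically, it is the whole robustness space when the remaining kinetic deficiency is zero. ACR with a value in closed form is characterized by a rank condition and one determinant. We leave three questions open.
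\begin{enumerate}
\item \emph{Dependence on the degree.} The test for closed forms takes $d$ as input. Can the existence of a closed form of some degree be decided in time polynomial in the size of the network alone?
\item \emph{Nonlinear identities among fluxes.} Which network structures produce closed forms outside $R^*$, as in Example~\ref{ex:plucker}?
\item \emph{Bimolecular networks.} Our reductions use large stoichiometric coefficients. Does Theorem~\ref{thm:hard} hold for bimolecular networks?
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

We first record two consequences of Lemma~\ref{lem:partition}.

\begin{lemma}\label{lem:blocks}
Suppose that $T=0$ and that the reactions in each block of a partition $Q$ have a common tail. Then every block $F$ of $\overline Q$ has $\delta(F)=0$, and distinct blocks of $Q$ inside $F$ have distinct tails.
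\end{lemma}

\begin{proof}
Let $v$ be generic. By Lemma~\ref{lem:span} with $F=\mathcal R$, the $b_i$ span $S$. Each $b_i$ is a sum of vectors $\sum_{r\in G}v_r\gamma_r$ with $G\in Q$, so $\dim Z_v(Q)=|Q|-s$. Lemma~\ref{lem:partition} then gives $\omega(\overline Q)=m-|Q|$. By \eqref{eq:rho}, $\dim L_F=|F|-\dim U_F$. If $q_F$ is the number of blocks of $Q$ inside $F$, it follows that
\[
0=\sum_{F\in\overline Q}(q_F-1-\dim U_F)=\sum_{F\in\overline Q}\big((q_F-c_F)+\delta(F)\big).
\]
Both $q_F-c_F$ and $\delta(F)$ are nonnegative, so both vanish.
\end{proof}

\begin{lemma}\label{lem:logs}
Let $v$ be generic. If $\sum_r\alpha_r\log z_r=0$ for all positive $z\in Z_v(Q)$, then $\alpha$ sums to zero on each block of $\overline Q$.
\end{lemma}

\begin{proof}
Let $\alpha_F$ be the sum over the block $F$. Choose $z\in Z_v(Q)$ whose values $z_F$ on the blocks of $\overline Q$ are distinct and nonzero. Apply the hypothesis to $\one+tz$ and expand in $t$. This gives $\sum_F\alpha_Fz_F^j=0$ for all $j\ge1$, so every $\alpha_F$ is zero.
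\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(1) Let $x$ be a positive steady state with flux $v$. In the notation of Lemma~\ref{lem:span} and \eqref{eq:K}, we have $\pi b_i=x^{h_i}a_i$ for each tail $i$ of $F$. So the matrix $(a_1,\dots,a_{c_F})$ has rank $c_F-1$, and its kernel is spanned by the positive vector $(x^{h_i})_i$. This matrix does not depend on $x$. By Cramer's rule its kernel is also spanned by $(K_i)_i$, which proves the formula. Every source of $F$ differs from some $h_i$ by an element of $W\subseteq R(k)$.

(2) Extend $\kappa$ by positive weights outside $F$. The flow given by the tree constants is balanced at every vertex, so
\[
\sum_i\tilde K_i\sum_{r\text{ with tail }i}\kappa_r\gamma_r=0 .
\]
Applying $\pi$ gives $\sum_i\tilde K_ia_i=0$, where $i$ runs over the tails of $F$. So $(\tilde K_i)_i$ spans the same kernel.

(3) The blocks of $Q_0$ are the sets of reactions with a common source. By Lemma~\ref{lem:blocks}, each block of $\overline{Q_0}$ is proper and has local deficiency zero. So $r$ and $r'$ lie in different blocks. Take a generic $v$. By Lemma~\ref{lem:partition} there is $z\in Z_v(Q_0)$ with $z_r\ne z_{r'}$, and adding a multiple of $\one$ makes it positive.

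Put $k=v$, so that $\one$ is a steady state. Give each reaction $\rho$ the kinetic complex $(\log z_\rho)e_1$, which depends only on its source. By \eqref{eq:compare}, $(e,1,\dots,1)$ is a second steady state. The ratio in question equals $1$ at the first and $z_r/z_{r'}$ at the second. If the distinct sources are affinely independent, keep them, and choose $\xi$ such that $(e^{y_\rho\cdot\xi})_\rho$ is a multiple of $z$. Then $e^\xi$ is the second steady state.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{thm:TJ}]
In parts 1 and 2 we may assume that $\tN$ is proper. Indeed, in the resolvable case we apply Theorem~\ref{thm:local} to the translated system, for which the same graph is proper.

For part 1, let $F$ consist of the reactions of one linkage class. Deficiency zero makes $S$ the direct sum of the spans of the linkage classes, and the span of $F$ has dimension $c_F-1$. So $\delta(F)=0$.

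For part 2, let $F$ consist of the reactions with nonterminal tail. The space $T+\spn\{\gamma_r:r\notin F\}$ is spanned by differences of terminal vertices within linkage classes. Its dimension is at most $c-c_F-l$. Since $s=c-l-1$, we get $\dim U_F\ge c_F-1$, so $\delta(F)=0$.

For part 3, let $Q$ have one block for the unstarred reactions at each vertex, and one block for each starred reaction. Let $v$ be generic and let $z\in Z_v(Q)$ be positive, with value $z_i$ on the unstarred block at $i$. By deficiency zero, the flow $v\circ z$ is balanced at every vertex. So $(z_i)_i$ is proportional on each linkage class to the tree constants for the weights $v_r$ on unstarred reactions and $k_r^*=v_rz_r/z_i$ on starred reactions with tail $i$. By hypothesis, $\prod_iz_i^{\alpha_i}$ is then independent of $z$, and so equals $1$.

Attach $\alpha_i$ to one unstarred reaction at $i$. By Lemma~\ref{lem:logs}, $\alpha$ sums to zero on each block of $\overline Q$. By Lemma~\ref{lem:blocks}, these blocks are proper and have local deficiency zero. Part 2 of Theorem~\ref{thm:local}, applied to each block with the weights $k$ on all reactions, gives the formula.
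\end{proof}

\section{Proof of Theorem~\ref{thm:canonical}}\label{app:canonical}

\emph{Proof of (1).} Let $x$ be the given steady state and $v$ its flux. We first show that
\begin{equation}\label{eq:same}
Z_v(Q_j)=Z_v(\overline{Q_j})\quad\text{for all }j.
\end{equation}
For generic $v$ this is Lemma~\ref{lem:partition}, so assume that $x$ is regular. For a partition $P$, let
\[
N_v(P)=\Big\{a\in L^\perp:\ \sum_{r\in F}a_rv_r=0\text{ for all }F\in P\Big\}.
\]
Since $L^\perp$ is the row space of $\Gamma$, we have $\dim N_v(P)=s-|P|+\dim Z_v(P)$. Let $\nu(P)$ be the value of this dimension at generic fluxes, which is its minimum.

By regularity, the map $a\mapsto\sum_ra_rv_ry_r$ is injective on $L^\perp$. It sends $N_v(Q_j)$ into $R_j$, because the sources in a block of $Q_j$ are congruent modulo $R_j$. Hence
\begin{equation}\label{eq:upper}
\nu(Q_j)\le\dim N_v(Q_j)\le\dim R_j .
\end{equation}
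On the other hand, $\nu(Q_j)\ge\dim R_j$ by induction. This is clear for $j=0$. Since $Q_{j+1}$ coarsens $\overline{Q_j}$, Lemma~\ref{lem:partition} gives
\[
\nu(Q_{j+1})\ge\nu(\overline{Q_j})=\nu(Q_j)+|Q_j|-|\overline{Q_j}|
\ge\dim R_j+|Q_j|-|\overline{Q_j}|\ge\dim R_{j+1}.
\]
The last step holds because each merger of two blocks adds at most one dimension to the span of differences. So \eqref{eq:upper} consists of equalities, and $Z_v(Q_j)$ has its generic dimension. Its subspace $Z_v(\overline{Q_j})$ has at least that dimension, which proves \eqref{eq:same}.

Now suppose that $R_j\subseteq R(k)$, and let $x\circ e^\xi$ be any positive steady state. Then $\xi\perp R_j$, so the vector $z$ in \eqref{eq:compare} lies in $Z_v(Q_j)$. By \eqref{eq:same} it is constant on the blocks of $\overline{Q_j}$, so $\xi\perp R_{j+1}$. By induction, $R^*\subseteq R(k)$.

To find the values, choose a source $h_G$ in each block $G$ of $Q_j$. For $r\in G$, the constant $\kappa_r=k_rx^{y_r-h_G}$ is known from the values on $R_j$. The matrix with columns $\sum_{r\in G}\kappa_r\gamma_r$ has kernel $\{(x^{h_G}z_G)_G:z\in Z_v(Q_j)\}$. If $G$ and $G'$ lie in one block of $\overline{Q_j}$, then \eqref{eq:same} gives $x^{h_G}/x^{h_{G'}}=\zeta_G/\zeta_{G'}$ for any kernel vector $\zeta$ with $\zeta_{G'}\neq0$.

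\medskip\noindent
\emph{Proof of (2).} Let $v$ be generic and $z\in Z_v(Q_j)$. Since $F$ is proper modulo $R_j$, the vector $z$ has a single value $z_i$ on the reactions of $F$ with tail $i$. Applying $\pi$ to $\Gamma(v\circ z)=0$ gives $\sum_iz_i\,\pi b_i=0$. By Lemma~\ref{lem:span}, $z$ is constant on $F$. So $F$ lies in a block of $\overline{Q_j}$, which proves the first statement. The second follows from Lemma~\ref{lem:blocks} for $Q_0$ and part 1 of Theorem~\ref{thm:local}.

\medskip\noindent
\emph{Proof of (3).} Let $x$ have generic flux $v$, and let $u\in R(k)$. By (1), it suffices to show that $u\in R_{j+1}$. Since the decomposition is direct, $L$ is preserved when the coordinates in each $G_\theta$ are multiplied by a common factor. By \eqref{eq:compare}, $x\circ e^\xi$ is therefore a steady state for all $\xi\perp S_K$. So $u\in S_K$, and we can write $u=\sum_r\alpha_ry_r$ with $\alpha$ summing to zero on each $G_\theta$.

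Let $Q$ be the common refinement of $Q_j$ and the decomposition. Choose one source from each block of $Q$. Within each $G_\theta$, subtract one chosen source from the other $q_\theta-1$. The hypothesis says that all these differences together are linearly independent modulo $R_j$. For every positive $z\in Z_v(Q)$ there is therefore $\xi\perp R_j$ such that $y_r\cdot\xi-\log z_r$ is constant on each $G_\theta$. Then $x\circ e^\xi$ is a steady state, and
\[
0=u\cdot\xi=\sum_r\alpha_r\log z_r .
\]
By Lemma~\ref{lem:logs}, $\alpha$ sums to zero on each block of $\overline Q$. Since $Z_v(Q_j)\subseteq Z_v(Q)$, Lemma~\ref{lem:partition} shows that $\overline Q$ refines $\overline{Q_j}$. Hence $u\in R_{j+1}$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

Let $x$ be a positive steady state for $k$, with flux $v$ and $\Delta(v)\neq0$. By the implicit function theorem, the nearby steady states for nearby rate constants are parametrized analytically by the rate constants and the concentrations outside $I$. For fixed $k$ they form a manifold, whose tangent space in logarithmic coordinates is $\ker J_v$. Moreover, with $\xi$ as in \eqref{eq:series},
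\begin{equation}\label{eq:branch}
x\circ e^{\xi(t)}\ \text{ is a steady state for the rate constants }\ k+t\,w\circ x^{-Y}.
\end{equation}

\medskip\noindent
\emph{Necessity.} Suppose that a closed form exists. The pairs $(v,x)\in L_+\times\RR^n_{>0}$ with $\Delta(v)\ne0$ and $\prod_\ell p_\ell(k)\ne0$ form an open set. It is nonempty, because $k$ can be varied freely near any point with $\Delta(v)\neq0$. At such a pair, $x^u$ is constant on the steady states for $k$. So $u\perp\ker J_v$, which is (a).

By \eqref{eq:branch}, $u\cdot\xi'(t)$ is a linear combination of logarithmic derivatives of polynomials in $t$. These polynomials do not vanish at $0$, and their degrees sum to at most $d$. Partial fractions give $g_i=\sum_{\ell=1}^d\lambda_\ell\beta_\ell^i$ for some complex numbers $\lambda_\ell,\beta_\ell$. So the matrix in (b) has rank at most $d$.

After clearing powers of $\Delta$, both conditions are polynomial identities in $(v,w)$. They hold on a nonempty open subset of $L\times\RR^m$, and hence wherever $\Delta(v)\ne0$.

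\medskip\noindent
\emph{Sufficiency.} Fix $k^0\in L_+$ with $\Delta(k^0)\ne0$, so that $\one$ is a steady state for $k^0$. Consider the steady states near $(k^0,\one)$. By (a), $x^u$ does not depend on the concentrations outside $I$. So $x^u=f(k)$ for a positive function $f$ on a ball around $k^0$. This function is analytic and semialgebraic.

\emph{Step 1: restriction to a line.} Fix $k$ in the ball and a direction $w$. Put $\phi(t)=f(k+tw)$ and $g=\phi'/\phi$. By \eqref{eq:branch}, the Taylor coefficients of $g$ at any small $t_0$ are the sensitivities for some flux and some direction. By (b), their Hankel determinant vanishes.

Up to a nonzero constant, this determinant is the Wronskian at $t_0$ of
\[
1,\ t,\ \dots,\ t^{d-1},\ g,\ tg,\ \dots,\ t^dg .
\]
To see this, replace powers of $t$ by powers of $t-t_0$. The matrix of Taylor coefficients becomes block triangular, and the coefficient of order $d+i$ in $(t-t_0)^{d-j}g$ is the coefficient of order $i+j$ in $g$. Analytic functions whose Wronskian vanishes identically are linearly dependent. So $g$ is rational, with at most $d$ poles in $\mathbb C$.

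The function $\phi$ is algebraic. Its Puiseux expansions show that $g=\phi'/\phi$ has only simple poles, has rational residues, and vanishes at infinity. Thus $\phi(t)=\phi(0)\prod_\ell(1-\beta_\ell t)^{e_\ell}$ with rational $e_\ell$. Some positive integer power of $\phi$ is therefore rational.

\emph{Step 2: a power of $f$ is rational.} For each $w$ there are positive integers $N,E$ such that $f(k^0+tw)^N$ is a quotient of polynomials in $t$ of degree at most $E$. The space $\RR^m$ is not a countable union of proper algebraic subsets. So one pair $(N,E)$ works for a Zariski dense set of directions.

Write $f(k^0+tw)^N=\sum_if_i(w)t^i$, where the $f_i$ are polynomials. For the directions just found, the $E+1$ columns of the infinite matrix $(f_{i-j}(w))_{i>E,\,0\le j\le E}$ are dependent. Its maximal minors therefore vanish identically, so its columns are dependent over $\RR(w)$. This gives a nonzero polynomial $h(w,t)$ such that $h(w,t)f(k^0+tw)^N$ is a polynomial. Fixing $t\ne0$ with $h(\cdot,t)\neq0$ shows that $f^N$ is rational near $k^0$.

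\emph{Step 3: the degree.} Write $f^N=\lambda\prod_\ell p_\ell^{n_\ell}$, where $\lambda$ is a constant, the $p_\ell$ are pairwise nonproportional irreducible real polynomials, and the $n_\ell$ are nonzero integers. On a generic line through the ball, the squarefree polynomial $\prod_\ell p_\ell$ has $\sum_\ell\deg p_\ell$ distinct complex zeros. Each is a pole of $g$. By Step 1, $\sum_\ell\deg p_\ell\le d$.

\emph{Step 4: all steady states.} Substitute $k=v\circ x^{-Y}$ in
\[
x^{Nu}\prod_{n_\ell<0}p_\ell(k)^{-n_\ell}=\lambda\prod_{n_\ell>0}p_\ell(k)^{n_\ell}.
\]
Both sides become polynomials in $v\in L$ and Laurent polynomials in $x$. They agree near $(v,x)=(k^0,\one)$, so they agree on $L_+\times\RR^n_{>0}$. This set parametrizes all positive steady states for all rate constants. Taking absolute values and $N$th roots gives the closed form. \hfill$\square$

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

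A square matrix is a \emph{P-matrix} if all its principal minors are positive. Equivalently, all real eigenvalues of its principal submatrices are positive \citep{FP}. Deciding this for an integer matrix is coNP-complete \citep{Cox}. The connection between P-matrices and uniqueness of solutions is classical \citep{GN}.

Let $M_0$ be an integer $n\times n$ matrix. Choose an integer $H$, of polynomial bit length, that bounds the coefficients of the characteristic polynomials of all its principal submatrices. By Cauchy's bound, their nonzero eigenvalues have modulus greater than $1/(H+2)$. So $M=(H+2)M_0-\mathrm{Id}$ is a P-matrix exactly when $M_0$ is. Reduction modulo $H+2$ shows that no principal minor of $M$ is zero, and that no diagonal entry is $0$ or $1$.

For a positive diagonal matrix $\Lambda=\diag(\lambda)$,
\begin{equation}\label{eq:minors}
\det(\Lambda+M)=\sum_{X\subseteq\{1,\dots,n\}}\det M_{X,X}\prod_{i\notin X}\lambda_i .
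\end{equation}
This is always positive if $M$ is a P-matrix. Otherwise some principal minor is negative, and \eqref{eq:minors} takes both signs. Hence $M$ fails to be a P-matrix exactly when some $\Lambda+M$ is singular. Fix an integer $N>2\max|M_{ij}|$.

\medskip\noindent
\emph{Proof of (1).} Put $a=N\one$. For each $i$, take the reactions
\[
a\to a+e_i,\qquad a\to a-e_i,\qquad a+e_i\to a+2e_i,\qquad a+e_i\to a+e_i+Me_i .
\]
The distinct sources are affinely independent. The steady state equations are
\[
b+(\Lambda_1+M\Lambda_2)x=0,
\]
where the rate constants make $b\in\RR^n$ and the positive diagonal matrices $\Lambda_1,\Lambda_2$ arbitrary. Choose a generic flux $v$ such that this system is nonsingular for $k=v$. Part 3 of Theorem~\ref{thm:canonical} gives $R^*=R(k)=\RR^n$.

If $M$ is a P-matrix, the system is always nonsingular, so every species has ACR. Otherwise take $\Lambda_2=\mathrm{Id}$, choose $\Lambda_1$ with $\Lambda_1+M$ singular, and put $b=-(\Lambda_1+M)\one$. There is then a segment of positive steady states.

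\medskip\noindent
\emph{Proof of (2).} Put $a_i=iN\one$, and let $M_i$ be the $i$th row of $M$. For each $i$, take
\[
a_i\xrightleftharpoons[\beta_i]{\alpha_i}a_i+e_i,\qquad
a_i+M_i\xrightarrow{\ \varepsilon_i\ }a_i+M_i-e_i .
\]
All sources are distinct. Shifting the last reaction onto $a_i+e_i\to a_i$ gives a weakly reversible translation of deficiency zero. The steady state equations are
\[
\alpha_i=\beta_ix_i+\varepsilon_ix^{M_i},\qquad i=1,\dots,n .
\]
If $x$ and $x\circ e^\xi$ are both solutions, then $\xi_i$ and $(M\xi)_i$ have opposite signs or both vanish. So $(\Lambda+M)\xi=0$ for some positive diagonal $\Lambda$. If $M$ is a P-matrix, then $\xi=0$, and every species has ACR for all rate constants.

If $M$ is not a P-matrix, choose $\Lambda$ and $\xi\ne0$ with $(\Lambda+M)\xi=0$. For $\tau>0$, put $\varepsilon_i=1$ and $\alpha_i=\beta_i+1$, where
\[
\beta_i=\frac{1-e^{-\lambda_i\tau\xi_i}}{e^{\tau\xi_i}-1}\quad\text{if }\xi_i\ne0,\qquad
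\beta_i=\tau\quad\text{if }\xi_i=0 .
\]
Both $\one$ and $e^{\tau\xi}$ are steady states. Up to row scaling, their Jacobians in logarithmic coordinates are
\[
\diag(\beta_i)+M\qquad\text{and}\qquad\diag\big(\beta_ie^{(1+\lambda_i)\tau\xi_i}\big)+M .
\]
As $\tau\to\infty$, each diagonal entry of the two added matrices tends to $0$ or to $\infty$. By \eqref{eq:minors}, each determinant, divided by the product of its divergent entries, tends to a principal minor of $M$ or to $1$. So both Jacobians are nonsingular for large $\tau$. The two steady states then persist on an open set of rate constants, on which some species fails to have ACR.

\medskip\noindent
\emph{Proof of (3).} Use the same network, with kinetic complexes $a_i$ and $a_i+e_i$. The translated system has exactly one positive steady state, $x_i=\alpha_i/(\beta_i+\varepsilon_i^*)$. Any given positive steady state $x$ of $\M$ is obtained by taking $\varepsilon_i^*=\varepsilon_ix^{M_i}/x_i$. So the translation is resolvable exactly when the positive steady state of $\M$ is unique, and the proof of (2) applies. \hfill$\square$

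\end{document}
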